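\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\overline{\Phi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Gaussian symmetrization under a log-Sobolev inequality]{Gaussian symmetrization under a logarithmic Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a logarithmic Sobolev inequality, with no assumption on curvature, implies the classical comparison theorems of Gauss space up to an absolute factor on the measure. This applies to Ehrhard's P\'olya-Szeg\H{o} principle, to the isoperimetric inequality for enlargements, and to Talenti's comparison for the Poisson equation. Gaussian exponential inequalities therefore transfer to every such measure, with their critical exponents and polynomial corrections. We also obtain Borell's noise stability bound for all symmetric Markov semi-groups with a logarithmic Sobolev inequality, up to a factor of optimal order, and the sharp form of Herbst's tail estimate.
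\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of the fine exponential integrability of Gauss space is due to the logarithmic Sobolev inequality. Consider a Borel probability measure $\mu$ on $\R^n$, or on a metric space, such that
\begin{equation}\label{eq:lsi}
\Ent_\mu(f^2):=\int f^2\log f^2\,d\mu-\int f^2d\mu\,\log\int f^2d\mu\le 2\int|\nabla f|^2d\mu
\end{equation}
for all bounded locally Lipschitz $f$. The constant $2$ is that of the standard Gaussian measure $\gamma_n$ \cite{gross}; any other value reduces to it by a change of scale. There are two classical consequences for functions with mean zero. Herbst's argument \cite{ledoux} gives
\begin{equation}\label{eq:herbst}
\mu(f\ge t)\le e^{-t^2/2},\qquad t>0,\qquad\text{if } |\nabla f|\le1,
\end{equation}
and Bobkov and G\"otze \cite{BG} proved that
\begin{equation}\label{eq:bg}
\int e^fd\mu\le\Big(\int e^{\alpha|\nabla f|^2}d\mu\Big)^{\frac1{2\alpha-1}},\qquad \alpha>\frac12 .
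\end{equation}

More is true for $\gamma_n$. The right side of \eqref{eq:herbst} gains a factor of order $1/t$, see \cite{BGH}. At the critical value $\alpha=1/2$, where \eqref{eq:bg} degenerates, Ivanisvili and Russell \cite{IR} found that
\begin{equation}\label{eq:IR}
\log\int e^fd\gamma_n\le10\int\frac{e^{|\nabla f|^2/2}}{1+|\nabla f|}\,d\gamma_n ,
\end{equation}
and that the power of the denominator cannot be raised. For $0<\beta\le2$ and $\kappa_\beta=\frac1{\sqrt2}+\frac{\sqrt2}\beta$, Cianchi, Musil and Pick \cite{CMP} obtained the sharp Moser-type inequality
\begin{equation}\label{eq:cmp}
\int e^{(|\nabla f|/\kappa_\beta)^\beta}d\gamma_n\le M\quad\Longrightarrow\quad\int\exp\big\{|f|^{\frac{2\beta}{\beta+2}}\big\}\,d\gamma_n\le C(\beta,M).
\end{equation}

Our starting point is the work of Barki, Bobkov, Bou Dagher and Roberto \cite{BBBR}, who proposed to study the whole family
\begin{equation}\label{eq:exp}
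\int e^fd\mu\le F\Big(\int G(|\nabla f|)\,d\mu\Big),\qquad\int f\,d\mu=0,
\end{equation}
on general probability spaces. They gave a dual proof of \eqref{eq:IR} and improved \eqref{eq:bg} under the $\Gamma_2$ condition. Under \eqref{eq:lsi}, they also bounded $\log\int e^fd\mu$ by a multiple of $\int e^{\alpha|Lf|}d\mu$, where $L$ is the generator and again $\alpha>1/2$.

At the critical exponents, \cite{CMP} and \cite{BBBR} rely on Ehrhard's rearrangement \cite{ehrhard}. This tool is equivalent to the Gaussian isoperimetric inequality of \cite{ST,borell75}, see \cite{MM}. It remains available under positive curvature \cite{BL}, but it does not follow from a log-Sobolev inequality, with any constant. For example, the density proportional to $|x|^{1/2}e^{-x^2/2}$ satisfies a log-Sobolev inequality by the criterion of \cite{BG}, while $(0,\infty)$ has zero perimeter. Capacity methods \cite{mazya,BCR} need no curvature, but they lose a numerical factor in front of the gradient, which changes the critical exponent. See also \cite{yu} for small-volume isoperimetric estimates derived from log-Sobolev inequalities.

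We show that symmetrization does survive under \eqref{eq:lsi}, provided the numerical factor is put on the \emph{measure}. Write $\gamma=\gamma_1$. Our main result, Theorem \ref{th:main}, associates with each $f$ an explicit non-decreasing function $g$ on the line such that
\begin{equation}\label{eq:intro}
\int g\,d\gamma=\int f\,d\mu,\qquad \mu(f>t)\le C\gamma(g>t),\qquad\int G(g')\,d\gamma\le C\int G(|\nabla f|)\,d\mu .
\end{equation}
Here $C$ is an absolute constant, $t$ is arbitrary, and $G(s)=\Psi(s^2)^2$ with any convex $\Psi\ge0$. No constant appears inside $G$ or in front of $t$. Hence any inequality \eqref{eq:exp} with such a $G$ passes from $\gamma$ to $\mu$, with $F(s)$ replaced by $CF(Cs)$. This covers \eqref{eq:IR} and \eqref{eq:cmp}. The same method gives the Gaussian isoperimetric inequality in the form
\begin{equation}\label{eq:iso}
\mu(A_r)\ge\frac1C\,\Phi\big(\Phi^{-1}(\mu(A))+r\big),\qquad r>0,
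\end{equation}
where $A_r$ is the open $r$-neighborhood of $A$ and $\Phi$ is the normal distribution function. For Lipschitz functions we find the best constant: the right side of \eqref{eq:herbst} may be replaced by $\sqrt{2/\pi}\,e^{-t^2/2}/t$, and by no smaller multiple of this function.

We then turn to symmetric Markov semi-groups with a log-Sobolev inequality, with or without the diffusion property. Theorem \ref{th:talenti} compares solutions of the Poisson equation with those for the Ornstein-Uhlenbeck operator, and settles the critical case of the second order inequality of \cite{BBBR}. Theorem \ref{th:borell} sharpens Gross's hypercontractivity theorem on sets. It states that Borell's bound on noise stability \cite{borell85} holds up to a factor $C/(1-e^{-t})$, and that the order of this factor is optimal. The last section treats graphs and the discrete cube.

\section{Reduction to the line and a dual Hardy-type inequality}\label{sec:prep}

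Here we attach to each function a measure $\sigma$ on the line, which is the Lebesgue measure in the Gaussian model. We then show that \eqref{eq:lsi} prevents $\sigma$ from being much larger.

\subsection{Notation}
The letter $C$ denotes absolute constants, which may change from line to line, and $a\asymp b$ means $a/C\le b\le Ca$. Let $Z$ be a standard normal variable, $\varphi$ its density, and $\bP=1-\Phi$. We use freely that $\bP/\varphi$ is decreasing on $\R$, and that for $x>0$, $y\ge0$,
\begin{equation}\label{eq:gauss}
\frac1{1+x}\le\frac{\bP(x)}{\varphi(x)}\le\frac1x,\qquad e^{-y}\le\frac{\bP(x+y)}{\bP(x)}\,e^{xy+y^2/2}\le1,\qquad\E(Z-x)_+\le\frac1{4x}.
\end{equation}
In particular, moving $x\ge0$ by $C/(1+x)$ changes $\bP(x)$ by a bounded factor. The \emph{entropic inequality} is the bound $\int Vf^2d\mu\le\Ent_\mu(f^2)$, valid when $\int e^Vd\mu\le1$.

For an integrable $h\ge0$, let $h^*$ be its non-increasing rearrangement on $(0,1)$, and set $h^{**}(m)=\frac1m\int_0^mh^*$. Then $h^{**}$ is non-increasing, $mh^{**}(m)$ is non-decreasing, and $\int_Bh\,d\mu\le mh^{**}(m)$ if $\mu(B)\le m$. For a convex $\Psi\ge0$ and $D\ge1$, Jensen's inequality and Hardy's inequality in $L^2(0,1)$ give
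\begin{equation}\label{eq:hardy}
\int\Psi\big(h^{**}(\bP(x)/D)\big)^2d\gamma(x)\le D\int_0^1\Psi(h^{**}(m))^2dm\le4D\int\Psi(h)^2d\mu .
\end{equation}

In Sections \ref{sec:prep} and \ref{sec:main}, $\mu$ is a Borel probability measure on a separable metric space, and $|\nabla f|(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$.

\subsection{Reduction to the line}
Let $\nu$ be a probability measure on $\R$ and let $w\ge0$ be locally integrable. We call the pair $(\nu,w)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\Ent_\nu(S^2)\le2\int S'(s)^2w(s)\,ds
\end{equation}
for every Lipschitz function $S$ whose derivative has compact support. Passing to functions of $f$, as in the next lemma, is the classical level set method \cite{mazya,talenti}.

\begin{lem}\label{lem:line}
Assume \eqref{eq:lsi}. Let $f$ be locally Lipschitz with $h=|\nabla f|^2$ integrable, and let $\nu$ be the law of $f$. Then there is $w$ such that $(\nu,w)$ is admissible and
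\begin{equation}\label{eq:flux}
\int_s^\infty w(r)\,dr\le\int_{\{f>s\}}h\,d\mu,\qquad s\in\R .
\end{equation}
\end{lem}

\begin{proof}
Let $E$ be the image of $h\,d\mu$ under $f$, and $w$ the density of its absolutely continuous part. Then \eqref{eq:flux} holds, and \eqref{eq:lsi} gives $\Ent_\nu(S^2)\le2\int S'^2dE$ for smooth $S$. For general $S$, choose a version of $S'$ vanishing on a Lebesgue null set that carries the singular part of $E$. Approximate it in $L^2(ds+dE)$ by smooth functions supported in a fixed interval. The primitives converge uniformly, and \eqref{eq:adm} follows.
\end{proof}

\subsection{The resistance measure}
Given an admissible pair, put
$$
u(s)=\Phi^{-1}\big(\nu(-\infty,s]\big)\in[-\infty,\infty],\qquad q(x)=\inf\{s:u(s)\ge x\}.
$$
Thus $q$ sends $\gamma$ to $\nu$, and $s<q(x)$ if and only if $u(s)<x$. Define a Borel measure on $\R$ by
$$
\sigma(B)=\int_{\{u(s)\in B\}}\frac{\varphi(u(s))}{w(s)}\,ds ,
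$$
with $1/0=\infty$. If $\mu=\gamma$ and $f$ is smooth with $f'>0$, then $\sigma$ is the Lebesgue measure.

\begin{prop}\label{prop:key}
There is an absolute constant $C_0\ge2$ such that, for every admissible pair,
\begin{align}
\sigma([a,b])&\le b-a+\frac{C_0}{1+a},&&0\le a\le b,\label{eq:keya}\\
\int_{(-\infty,v)}\Phi\,d\sigma&\le v+\frac{C_0}v,&&v\ge1.\label{eq:keyb}
\end{align}
\end{prop}

\begin{remark}
The error in \eqref{eq:keya} does not depend on $b$, and it has exactly the size of a displacement that costs a bounded factor in Gaussian measure. This is the source of \eqref{eq:intro}.
\end{remark}

\begin{proof}
\emph{Step 1.} We first show that
\begin{equation}\label{eq:star}
\int\big(\Phi(x)-\Phi(x-\lambda)\big)\,d\sigma(x)\le\lambda,\qquad\lambda>0.
\end{equation}
Let $\theta\ge0$ be bounded and compactly supported, with $\theta w\le\varphi(u)$, and $\theta=0$ where $u$ is infinite. Put $S(s)=\int_{-\infty}^s\theta$ and $Y=S\circ q$. We have $e^{\lambda Y(x)}=1+\lambda\int_{\{u<x\}}e^{\lambda S}\theta\,ds$ and $\varphi(u)=\int_u^\infty x\,d\gamma$. So \eqref{eq:adm} and the entropic inequality with $V=\lambda x-\lambda^2/2$ give
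$$
\Ent_\gamma(e^{\lambda Y})\le\frac{\lambda^2}2\int e^{\lambda S}\theta\,\varphi(u)\,ds=\frac12\int\lambda x\,e^{\lambda Y}d\gamma\le\frac12\Ent_\gamma(e^{\lambda Y})+\frac{\lambda^2}4\int e^{\lambda Y}d\gamma .
$$
Herbst's argument then yields $\log\int e^{\lambda Y}d\gamma\le\lambda\int Yd\gamma+\lambda^2/2$. By a translation and Jensen's inequality, the left side is at least $\lambda\int Y(x+\lambda)\,d\gamma-\lambda^2/2$. Therefore
$$
\int\theta\,\big(\Phi(u)-\Phi(u-\lambda)\big)\,ds=\int\big(Y(x+\lambda)-Y(x)\big)\,d\gamma\le\lambda .
$$
Letting $\theta\uparrow\varphi(u)/w$ proves \eqref{eq:star}. In particular $\sigma([0,2])\le C$.

\emph{Step 2.} Let $\psi\ge0$ be Lipschitz and supported in $I\cap[1,\infty)$, where $I\subset[0,\infty)$ is an interval of length one. We claim the dual Hardy-type inequality
\begin{equation}\label{eq:window}
\int\psi^2d\sigma\le\int\Big(\psi-\frac{2\psi'}x\Big)^2dx .
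\end{equation}
Put $Q=\psi\sqrt\varphi$. Let $\theta\ge0$ be bounded and compactly supported, with $\theta w\le Q(u)$, and $\theta=0$ where $u\notin I$. Define $Y$ as before; it vanishes on $(-\infty,0]$. Let $V$ be equal to $x^2/2$ on $I$, to $0$ on the rest of $[0,\infty)$, and to $-\infty$ elsewhere. Since $\int e^Vd\gamma\le\frac12+\frac1{\sqrt{2\pi}}<1$,
$$
\int_I\frac{x^2}4\,Y^2d\gamma\le\frac12\Ent_\gamma(Y^2)\le\int\theta^2w\,ds\le\int\theta\,Q(u)\,ds .
$$
On the other hand, by Fubini's theorem,
$$
\int\theta\,Q(u)\,ds=-\int Q'Y\,dx=\int_I\Big(\psi-\frac{2\psi'}x\Big)\,\frac x2\,Y\sqrt\varphi\,dx .
$$
By the Cauchy-Schwarz inequality, $\int\theta\,Q(u)\,ds$ is thus at most the right side of \eqref{eq:window}. It remains to let $\theta\uparrow Q(u)/w$.

\emph{Step 3.} We glue these estimates with a quadratic partition of unity, as in the IMS localization formula. Let $\eta(x)=\sqrt2\sin(\pi x)\one_{[0,1]}(x)$, and let $\chi\ge0$ be Lipschitz with compact support in $[1,\infty)$. Apply \eqref{eq:window} to $\chi(x)\eta(x-y)$ and integrate over $y\ge0$. As $\int\eta^2=1$, $\int\eta\eta'=0$ and $\int\eta'^2=\pi^2$, we get
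$$
\int\chi^2d\sigma\le\int\Big(\chi-\frac{2\chi'}x\Big)^2dx+4\pi^2\int\frac{\chi^2}{x^2}\,dx .
$$
For $a\ge2$, take $\chi=1$ on $[a,b]$, decreasing linearly to $0$ over a length $1/a$ on each side. Then $|\chi-2\chi'/x|\le4$, so $\sigma([a,b])\le b-a+C/a$. Together with $\sigma([0,2])\le C$, this is \eqref{eq:keya}.

\emph{Step 4.} Let $\lambda=v/2$. By \eqref{eq:star}, the integral in \eqref{eq:keyb} is at most $\lambda+\int_{(-\infty,v)}\Phi(x-\lambda)\,d\sigma$. For $x<0$ we have $\Phi(x-\lambda)\le e^{-\lambda^2/2}\Phi(x)$. So, by \eqref{eq:star} again, the negative half-line contributes at most $\lambda/(e^{\lambda^2/2}-1)\le4/v$. Finally, by \eqref{eq:keya},
$$
\int_{[0,v)}\Phi(x-\lambda)\,d\sigma=\E\,\sigma\big([(\lambda+Z)_+,v)\big)\le\E(\lambda-Z)_++\E\frac C{1+(\lambda+Z)_+}\le\lambda+\frac Cv .\qedhere
$$
\end{proof}

\section{Exponential inequalities via rearrangement}\label{sec:main}

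\subsection{A P\'olya-Szeg\H{o} principle}
Recall that \eqref{eq:lsi} implies the Poincar\'e inequality, so that $f$ is integrable when $|\nabla f|\in L^2(\mu)$.

\begin{thm}\label{th:main}
There is an absolute constant $D\ge1$ with the following property. Assume \eqref{eq:lsi}, and let $f$ be locally Lipschitz with $h=|\nabla f|^2$ integrable. Define a non-decreasing convex function $g$ on $\R$ by
$$
g'(x)=\sqrt{h^{**}\big(\bP(x)/D\big)},\qquad\int g\,d\gamma=\int f\,d\mu .
$$
Then
\begin{equation}\label{eq:dom}
\mu(f>t)\le D\,\gamma(g>t),\qquad t\in\R .
\end{equation}
Moreover, if $G(s)=\Psi(s^2)^2$ with $\Psi\ge0$ convex, then
\begin{equation}\label{eq:ps}
\int G(g')\,d\gamma\le4D\int G(|\nabla f|)\,d\mu .
\end{equation}
\end{thm}

We first draw the consequences for exponential inequalities.

\begin{coro}\label{cor:transfer}
Let $U\ge0$ and $F$ be non-decreasing, and let $G$ be as above. Suppose that $\int U(g)\,d\gamma\le F(\int G(g')\,d\gamma)$ for all non-decreasing convex $C^1$ functions $g$ with $\gamma$-mean zero. Then, under \eqref{eq:lsi}, every $f$ as in Theorem \ref{th:main} with mean zero satisfies
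$$
\int U(f)\,d\mu\le D\,F\Big(4D\int G(|\nabla f|)\,d\mu\Big).
$$
In particular \eqref{eq:IR} and \eqref{eq:cmp} hold for $\mu$, with another absolute constant in place of $10$ and another function $C(\beta,M)$.
\end{coro}

\begin{proof}[Proof of Corollary \ref{cor:transfer}]
By \eqref{eq:dom}, $\int U(f)\,d\mu\le D\int U(g)\,d\gamma$, and \eqref{eq:ps} gives the first claim. The inequalities \eqref{eq:IR} and \eqref{eq:cmp} extend to convex $C^1$ functions by truncation and smoothing. For \eqref{eq:IR}, take the log-convex function $\Psi(z)=e^{z/4}(1+z)^{-1/4}$. Then $G(s)\asymp e^{s^2/2}/(1+s)$, and $G\ge1$ absorbs the term $\log D$. For \eqref{eq:cmp}, the function $\exp\{z^{\beta/2}/(2\kappa_\beta^\beta)\}$ is convex for $z\ge z_\beta$. Let $\Psi$ be its value at $\max(z,z_\beta)$, take $U(t)=\exp\{t_+^{2\beta/(\beta+2)}\}$, and apply the result to $f$ and $-f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
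Inequality \eqref{eq:ps} is \eqref{eq:hardy}. For \eqref{eq:dom} we use only the pair $(\nu,w)$ of Lemma \ref{lem:line}. If $h=0$ a.e., then $\nu$ is a point mass and there is nothing to prove. Otherwise set
$$
\lambda(x)=\sqrt{h^{**}\big(\bP(\max(x,1))\big)},\qquad B=\frac\Phi\varphi,\qquad K=\frac B\lambda .
$$
The function $\lambda$ is positive, locally Lipschitz and non-decreasing. Since $\mu(f>q(x))\le\bP(x)$, \eqref{eq:flux} gives
\begin{equation}\label{eq:tailw}
\int_{\{u\ge x\}}w\,ds\le\bP(x)\lambda(x)^2 .
\end{equation}
The function $K$ vanishes at $-\infty$ and is non-decreasing. This is clear on $(-\infty,1]$. On $[1,\infty)$ it holds because $\lambda\bP^{1/2}$ is non-increasing, while the logarithmic derivative of $B\,\bP^{1/2}$ is at least $x-\varphi/(2\bP)\ge0$.

\emph{Step 1: a bound on the quantiles of $f$.} Fix $v\ge1$. Using $2\le\lambda\varphi/w+w/(\lambda\varphi)$, with $\lambda$ and $\varphi$ evaluated at $u(s)$, we find
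$$
q(v)-\int f\,d\mu\le\int_{\{u<v\}}\Phi(u)\,ds\le\frac12\int_{(-\infty,v)}\lambda\Phi\,d\sigma+\frac12\int_{\{u<v\}}K(u)\,w\,ds .
$$
By \eqref{eq:tailw} and $0\le K'\le B'/\lambda$, the last integral is at most $\int_{-\infty}^vK'\bP\lambda^2dx\le\int_{-\infty}^v\lambda\bP B'dx$. Hence
$$
q(v)-\int f\,d\mu\le\int_{(-\infty,v)}\lambda\,d\pi,\qquad d\pi:=\tfrac12\big(\Phi\,d\sigma+\bP B'\,dx\big).
$$
For $x\ge0$ we have $\bP B'=\bP+x\bP\Phi/\varphi\le1$. An integration by parts gives
$$
\int_{-\infty}^v\bP B'\,dx=\bP(v)B(v)+v+\E(Z-v)_+\le v+\frac2v .
$$
So Proposition \ref{prop:key} shows that $\pi((-\infty,v))\le v+C_0/v$, and that $\pi([a,v))\le v-a+C_0/a$ for $1\le a\le v$. Writing $\lambda(x)=\lambda(1)+\int_1^\infty\one_{\{a<x\}}\lambda'(a)\,da$, we arrive at
\begin{equation}\label{eq:quant}
q(v)-\int f\,d\mu\le\lambda(1)\,v+\int_1^v\Big(v-\big(a-\tfrac{C_0}a\big)_+\Big)\lambda'(a)\,da+\frac{C_0}v\,\lambda(v).
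\end{equation}

\emph{Step 2: choice of $D$.} For $a\ge1$, define $b(a)\in[-\infty,a]$ by $\bP(b(a))=\min(1,D\bP(a))$. Let $M(b)=\int_{-\infty}^b\Phi=\E\max(Z,b)$. We claim that, for all sufficiently large $D$,
\begin{equation}\label{eq:D}
M(b(a))\le\big(a-\tfrac{C_0}a\big)_+,\qquad a\ge1 .
\end{equation}
This is trivial if $b(a)=-\infty$. Otherwise $\bP(a)<1/D$, so $a$ is large, and $b_1=a-(C_0+1)/a$ is at least $a/2$. By \eqref{eq:gauss}, $\bP(b_1)\le D\bP(a)$ when $D$ is large. Thus $M(b(a))\le M(b_1)\le b_1+1/(4b_1)\le a-C_0/a$, as claimed.

We also require $D\bP(1)\ge1$. Then $g'(x)=\lambda(1)+\int_1^\infty\one_{\{b(a)<x\}}\lambda'(a)\,da\ge\lambda(x)$, and
$$
\int_{-\infty}^v\Phi g'\,dx\ge\lambda(1)M(v)+\int_1^v\big(M(v)-M(b(a))\big)\lambda'(a)\,da .
$$
Since $M(v)\ge v$, \eqref{eq:quant} and \eqref{eq:D} give
$$
q(v)-\int f\,d\mu\le\int_{-\infty}^v\Phi g'\,dx+\frac{C_0}v\,g'(v).
$$

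\emph{Step 3: conclusion.} The function $g'\bP^{1/2}$ is non-increasing. Hence $g$ is $\gamma$-integrable and, by \eqref{eq:gauss},
$$
\int_v^\infty\bP g'\,dx\le g'(v)\,\bP(v)^{1/2}\int_v^\infty\bP^{1/2}dx\le\frac{g'(v)}v .
$$
Now $g(v)-\int g\,d\gamma=\int_{-\infty}^v\Phi g'\,dx-\int_v^\infty\bP g'\,dx$. By the convexity of $g$,
$$
q(v)\le g(v)+\frac{C_0+1}v\,g'(v)\le g\Big(v+\frac{C_0+1}v\Big),\qquad v\ge1 .
$$
Given $t$, let $y$ be such that $g(y)=t$. If $y$ exceeds a suitable absolute constant, then $v=y-2(C_0+1)/y$ is at least $\max(1,y/2)$. So $q(v)\le t$, and $\mu(f>t)\le\bP(v)\le C\bP(y)$. For the other $y$, the bound $\mu(f>t)\le C\bP(y)$ is trivial. This $C$ does not depend on $D$, so we may take $D\ge C$.
\end{proof}

\subsection{Isoperimetry and Herbst's argument}

\begin{thm}\label{th:lip}
Assume \eqref{eq:lsi}. Then \eqref{eq:iso} holds for every Borel set $A$, with an absolute constant $C$. Moreover, every $1$-Lipschitz function $f$ with mean zero satisfies
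\begin{equation}\label{eq:tail}
\mu(f\ge t)\le\frac{2\varphi(t)}t,\qquad t>0 .
\end{equation}
The factor $2$ cannot be lowered, even for measures on the line.
\end{thm}

\begin{remark}
For sums of independent variables, $1/t$ is the ``missing factor'' of Talagrand \cite{talagrand}. Since $\bP(t)\sim\varphi(t)/t$, the theorem says that \eqref{eq:lsi} allows, for large $t$, tails exactly twice as heavy as the Gaussian one.
\end{remark}

\begin{proof}
For \eqref{eq:iso} we may assume that $\mu(A_r)=\bP(a)$ and $\mu(A)=\bP(b)$ with $0\le a\le b<\infty$. Apply Lemma \ref{lem:line} to $(r-d(\cdot,A))_+$. Then $a\le u\le b$ on $[0,r)$, and $\int_{\{u\ge x\}}w\,ds\le\bP(x)$. As $(1/\varphi)'=x/\varphi$,
\begin{align*}
2r\le\int_{\{a\le u\le b\}}\Big(\frac{\varphi(u)}w+\frac w{\varphi(u)}\Big)ds&\le\sigma([a,b])+\frac{\bP(a)}{\varphi(a)}+\int_a^b\frac{x\bP(x)}{\varphi(x)}\,dx\\
&\le2(b-a)+\frac C{1+a}.
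\end{align*}
Therefore $\bP(b-r)\le C\bP(a)$, which is \eqref{eq:iso}.

For \eqref{eq:tail}, let $f_t=\min(f,t)$, $m=\mu(f>t)$, and $z(\lambda)=\int e^{\lambda f_t-\lambda^2/2}d\mu$ for $\lambda\ge0$. Herbst's bound gives $0<z\le1$. The gradient of $f_t$ vanishes on $\{f>t\}$, so \eqref{eq:lsi} applied to $e^{\lambda f_t/2}$ yields
$$
\lambda z'\le z\log z-\frac{\lambda^2}2\,m\,e^{\lambda t-\lambda^2/2}.
$$
We drop the non-positive term $z\log z$, divide by $\lambda$ and integrate:
$$
1\ge\frac m2\int_0^\infty\lambda e^{\lambda t-\lambda^2/2}d\lambda\ge\frac m2\int_{-\infty}^\infty\lambda e^{\lambda t-\lambda^2/2}d\lambda=\frac{mt}{2\varphi(t)} .
$$
This gives \eqref{eq:tail}, by continuity of its right side.

To prove optimality, fix $k\in(1,2)$ and set $\ep=(2-k)/4$. Below, $t$ is large, and $c$, $c'$ and the implied constants depend only on $k$. Consider
$$
\widetilde\mu=\gamma|_{(-\infty,t)}+\frac{k\varphi(t)}t\,\delta_t ,
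$$
whose total mass is $1+O(\varphi(t))$. Let $\int g^2d\widetilde\mu=1$ and $y=g(t)^2\varphi(t)$, so that $y\le t$. Redefine $g$ on $(t,\infty)$, keeping it continuous, by $g(x)^2\varphi(x)=ye^{-2\ep t(x-t)}$. Writing $g=\psi/\sqrt\varphi$ and integrating by parts, one computes
$$
\int_t^\infty\big(2g'^2-g^2\log g^2\big)\,d\gamma=-(1-\ep)ty-\frac y{2\ep t}\log(\sqrt{2\pi}\,y).
$$
We also have $\int g^2d\gamma=1+O(y/t)$, and the atom contributes $\frac{ky}t\big(\frac{t^2}2+\log(\sqrt{2\pi}\,y)\big)$ to $\int g^2\log g^2d\widetilde\mu$. Since $1-\ep-k/2=\ep$, the log-Sobolev inequality for $\gamma$ gives
$$
\int g^2\log g^2d\widetilde\mu-2\int_{-\infty}^tg'^2d\gamma\le-\ep ty+O\Big(\frac yt\,(1+|\log y|)\Big).
$$
For a small $c>0$, the right side is negative when $e^{-ct^2}\le y\le t$, and it is at most $e^{-ct^2/2}$ for smaller $y$. So the normalized measure satisfies the hypothesis of Lemma \ref{lem:tight} below with $T=c't^2$. It therefore satisfies \eqref{eq:lsi} after a dilation by a factor $1-O(t^{-4})$. The atom is then at distance $t'=t+O(t^{-3})$ from the mean, and its mass is $(k+o(1))\varphi(t')/t'$. Let $t\to\infty$, and then $k\to2$.
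\end{proof}

Rothaus's method \cite{rothaus} removes the defect from a log-Sobolev inequality at the price of a fixed factor. The proof above used the following variant, where the loss tends to zero with the defect.

\begin{lem}\label{lem:tight}
Suppose that $\Ent_\mu(g^2)\le2\int|\nabla g|^2d\mu+e^{-T}\int g^2d\mu$ for all bounded locally Lipschitz $g$, where $T$ exceeds an absolute constant. Then $\Ent_\mu(g^2)\le(2+CT^{-2})\int|\nabla g|^2d\mu$ for all such $g$.
\end{lem}

\begin{proof}
We may take $g=1+sv\ge0$, with $s>0$, $\int v\,d\mu=0$ and $\int v^2d\mu=1$. Put $\cE=\int|\nabla v|^2d\mu$ and $H(r)=r^{-2}\Ent_\mu((1+rv)^2)$. By assumption, $H(r)\le2\cE+2e^{-T/2}$ for $r\ge e^{-T/4}$. Let
$$
\xi(z)=\frac{(1+z)^2\log(1+z)^2-2z-z^2}{z^2}=\int_0^1(1-\theta)\big(4+2\log(1+\theta z)^2\big)\,d\theta .
$$
Then $H(r)\le\int v^2\xi(rv)\,d\mu\le H(r)+r^2/2$. The function $\xi$ is non-negative, smooth near $0$ with $\xi(0)=2$, increasing on $[-1,\infty)$, and tends to $\infty$ at $-\infty$. Since $sv\ge-1$, it follows that
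$$
\xi(sv)\le\xi(rv)+C|rv|\one_{\{|rv|\le C\}},\qquad r\ge s .
$$
If $s\le e^{-T/4}$, we average this with $\log r$ uniform in $[-T/4,-T/8]$, and get
$$
H(s)\le2\cE+3e^{-T/4}+\frac CT\int v^2\min\big(1,e^{-T/8}|v|\big)\,d\mu .
$$
The minimum is at most $e^{-T/16}+\frac8T\log_+v^2$, and $\int v^2\log_+v^2\,d\mu\le2\cE+2$ by assumption. So, in all cases, $H(s)\le2\cE+CT^{-2}(1+\cE)$. The same bound holds for smaller values of $s$, and $H(0+)=2$. Hence $\cE\ge1/2$ when $T$ is large, and the lemma follows.
\end{proof}

\section{Comparison theorems for Markov semi-groups}\label{sec:semigroup}

Let $(P_t)_{t\ge0}$ be a semi-group of Markov kernels on a probability space, symmetric and strongly continuous on $L^2(\mu)$. Let $L$ be its generator, with domain $\mathcal D(L)$, and $\cE$ its Dirichlet form. The only hypothesis of this section is that, on the domain of $\cE$,
\begin{equation}\label{eq:lsiE}
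\Ent_\mu(f^2)\le2\,\cE(f,f).
\end{equation}
The chain rule is replaced by the usual Stroock-Varopoulos argument. If $S$ is Lipschitz and $J'=S'^2$, then $(S(a)-S(b))^2\le(a-b)(J(a)-J(b))$. Since $\cE(f,g)$ is the limit of $\frac1{2t}\iint(f(x)-f(y))(g(x)-g(y))P_t(x,dy)\,d\mu(x)$ as $t\to0$, we get
\begin{equation}\label{eq:SV}
\tfrac12\Ent_\mu\big(S(f)^2\big)\le\int J(f)(-Lf)\,d\mu,\qquad f\in\mathcal D(L).
\end{equation}

\subsection{The Poisson equation}
The next statement is the counterpart of Talenti's theorem \cite{talenti}, whose Gaussian version is proved in \cite{BBMP}. We write $m_f$ for the smallest median of $f$.

\begin{thm}\label{th:talenti}
There is an absolute constant $D\ge1$ with the following property. Assume \eqref{eq:lsiE}. Let $f\in\mathcal D(L)$ and $h=(-Lf)_+$. Let $g=0$ on $(-\infty,-D]$, and
$$
g(v)=\int_{-D}^v\frac{\bP(x)}{\varphi(x)}\,h^{**}\big(\bP(x)/D\big)\,dx,\qquad v>-D,
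$$
so that $-g''+xg'=h^*(\bP(x)/D)$ on $(-D,\infty)$. Then $\mu(f-m_f>t)\le\gamma(g>t)$ for all $t$.
\end{thm}

\begin{coro}\label{cor:second}
Under \eqref{eq:lsiE}, every $f\in\mathcal D(L)$ with mean zero satisfies
$$
\log\int e^fd\mu\le C\int\frac{e^{|Lf|/2}}{\sqrt{1+|Lf|}}\,d\mu .
$$
\end{coro}

\begin{remark}
This is the critical case $\alpha=1/2$ of the second order inequality in \cite{BBBR}; for the Ornstein-Uhlenbeck operator, compare \cite{CMP21}. For that operator, the function $f=(x^2-1)/2$ shows that the exponent $|Lf|/2$ cannot be lowered and that the power of $1+|Lf|$ cannot be raised.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:second}]
Let $G(z)=e^{z/2}/\sqrt{1+z}$, which is log-convex and increasing, and let $M=\int G(|Lf|)\,d\mu\ge1$. Put $k(x)=h^{**}(\bP(x)/D)$. By \eqref{eq:hardy}, $\int G(k)\,d\gamma\le CM$. For $x\ge2$,
$$
g'(x)\le\frac{k(x)}x\le x-\frac2x+C\,G(k(x))\,\varphi(x).
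$$
Indeed, if $k(x)=x^2-2+y$ with $y\ge0$, then $CG(k)\varphi\ge e^{y/2}/(x\sqrt{1+y})\ge y/(Cx)$. On $[-D,2]$ we simply have $g'\le CG(k)\varphi$. Thus $g\le CM$ on $(-\infty,2]$, and $g(x)\le CM+x^2/2-2\log x$ for $x\ge2$. Theorem \ref{th:talenti} gives $\log\int e^{f-m_f}d\mu\le CM$. The same bound for $-f$ and Jensen's inequality show that $m_f\le-m_{-f}\le CM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:talenti}]
Let $\nu$ be the law of $f$, and $w(s)=\int_{\{f>s\}}(-Lf)\,d\mu$. If $S'$ has compact support, the right side of \eqref{eq:SV} equals $\int S'^2w\,ds$. So $w\ge0$ a.e., and $(\nu,w)$ is admissible. Put $R=\bP/\varphi$ and $k=h^{**}\circ\bP$. Since $w\le\bP(u)k(u)$ and $m_f=q(0)$,
$$
q(v)-m_f=\int_{\{0\le u<v\}}ds\le\int_{[0,v)}Rk\,d\sigma,\qquad v>0 .
$$
Let $0\le a<v$ and $\beta(a)=a-C_0/(1+a)$. As $R$ decreases, $R\one_{[a,v)}$ is a mixture of indicators of intervals $[a,b)$, with total weight $R(a)$. Hence \eqref{eq:keya} gives
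$$
\int_{[a,v)}R\,d\sigma\le\int_a^vR\,dx+\frac{C_0R(a)}{1+a}\le\int_{\beta(a)}^vR\,dx .
$$
Now write $k(x)=k(0)+\int_0^xk'(a)\,da$, where $k'\ge0$. We obtain
$$
q(v)-m_f\le\int_{-C_0}^vR(x)\,k\big(\beta^{-1}(x)\big)\,dx .
$$
For large $D$ we have $\bP(\beta^{-1}(x))\ge\bP(x)/D$, so the right side is at most $g(v)$. The inequality $q-m_f\le g$ is trivial on $(-\infty,0]$, and $q$ sends $\gamma$ to $\nu$.
\end{proof}

\subsection{Noise stability}
Gross's theorem \cite{gross} states that, under \eqref{eq:lsiE},
\begin{equation}\label{eq:hyper}
\|P_sf\|_r\le\|f\|_{1+(r-1)e^{-2s}},\qquad r>1,\ s\ge0 .
\end{equation}
Let $\rho_t=e^{-t}$ and $\delta_t=1-e^{-t}$. For a set $A$ of measure $m=e^{-H}$, \eqref{eq:hyper} gives the small-set expansion bound
\begin{equation}\label{eq:sse}
\int_AP_t\one_A\,d\mu\le m^{\frac2{1+\rho_t}} .
\end{equation}
In Gauss space, Borell \cite{borell85} proved that the left side is largest for half-spaces. Its value is then $\Lambda_t(m)=\mathbb P(Z_1>a,Z_2>a)$, where $\bP(a)=m$ and $Z_1,Z_2$ are standard normal with correlation $\rho_t$. For fixed $t$, this is smaller than \eqref{eq:sse} by a power of $H$, see Lemma \ref{lem:Lambda}.

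\begin{thm}\label{th:borell}
Assume \eqref{eq:lsiE}. For every set $A$ of measure $m=e^{-H}$ and every $t>0$,
\begin{equation}\label{eq:borell}
\int_AP_t\one_A\,d\mu\le C\,m^{\frac2{1+\rho_t}}\big(1+\delta_t^3H\big)^{-\frac{\rho_t}{1+\rho_t}} .
\end{equation}
Consequently,
\begin{equation}\label{eq:borell2}
\int_AP_t\one_A\,d\mu\le\frac C{1-e^{-t}}\,\Lambda_t(m).
\end{equation}
The order of the factor $1/(1-e^{-t})$ is optimal as $t\to0$.
\end{thm}

\begin{remark}
The idea is to apply \eqref{eq:hyper} to a weighted time average of $P_s\one_A$. The $L^p$ mass of this average is spread over many levels, which makes its norm small. Step 2 below is modeled on the weak-type bounds, for $p\ne2$, in harmonic analysis on trees \cite{CMS}.
\end{remark}

\begin{proof}
Let $N_t=\rho_t\delta_t^{3/2}H^{1/2}$. If $N_t\le C$, then $(1+\delta_t^3H)^{\rho_t}\le(C/\rho_t^2)^{\rho_t}\le C$, and \eqref{eq:borell} follows from \eqref{eq:sse}. We may thus assume that $N_t$ exceeds a large absolute constant. Set
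$$
\tau=(\delta_tH)^{-1/2},\quad t_0=t-\tau,\quad\rho=e^{-t_0},\quad\delta=1-\rho,\quad p=1+\rho,\quad\omega=\frac{p^2}{4\rho}=\cosh^2\frac{t_0}2 .
$$
Since $\tau=\rho_t\delta_t/N_t\le t/2$, we have $\tau\le t_0$, $\rho\ge\rho_t$ and $\delta_t/2\le\delta\le\delta_t$. With an absolute constant $C_1$ fixed in Step 1, set also
$$
N=\rho\delta^2H\tau,\qquad\ell=\frac{C_1N}{\rho\delta}=C_1\delta H\tau,\qquad\kappa=\frac{H-3\ell}{2\omega}.
$$
As $N_t$ is large,
\begin{equation}\label{eq:param}
N\ge\frac{N_t}4\ge1,\qquad\rho\delta^3H\ge1,\qquad\ell\le\frac H6,\qquad\ell\tau\le C_1 .
\end{equation}
Consider the bounded non-negative function
$$
f=\frac N\tau\int_0^\tau e^{\kappa s}P_s\one_A\,ds .
$$
It lies in $\mathcal D(L)$, and $(L+\kappa)f=\frac N\tau(e^{\kappa\tau}P_\tau\one_A-\one_A)$. Hence
\begin{equation}\label{eq:sub}
-Lf\le\kappa f+\rho\delta^2H\one_A .
\end{equation}

\emph{Step 1: two moments of $f$.} Let $r=1+e^{-2b}$ with $b=0$ or $b=t_0$, so that $2/r=1+\tanh b$. For $s\le\tau$, \eqref{eq:hyper} gives
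$$
\|P_s\one_A\|_r\le m^{\frac12(1+\tanh(b+s))}\le m^{1/r}\exp\Big\{-\frac{Hs}2\sech^2(2t_0)\Big\}.
$$
Whatever $C_1$ is, $\kappa\le\frac H2\sech^2(t_0/2)$. Moreover
$$
\sech^2(t_0/2)-\sech^2(2t_0)\le\min(4\rho,4t_0^2)\le C\rho\delta^2 .
$$
So $\|f\|_r\le Ne^{CN}m^{1/r}$, and we can fix $C_1$ in such a way that
\begin{equation}\label{eq:mom}
\int f^rd\mu\le e^{C_1N}m=e^{\rho\delta\ell}m\qquad\text{for } r=2\text{ and } r=1+\rho^2=p-\rho\delta .
\end{equation}

\emph{Step 2: each level carries little mass.} We claim that, for all $\ep>0$,
\begin{equation}\label{eq:W}
W(\ep):=\int\min\big(\ep^{p-1}f,\ep^{p-2}f^2\big)\,d\mu\le Cm .
\end{equation}
For $z\ge0$ let $S(z)=\min(\ep^{p/2-1}z,z^{p/2})$ and $J(z)=\int_0^zS'^2$. Then $J(z)=\ep^{p-2}z$ for $z\le\ep$, and $J(z)=\omega z^{p-1}-(\omega-1)\ep^{p-1}$ for $z\ge\ep$. Therefore
\begin{equation}\label{eq:slack}
\omega S(z)^2-zJ(z)=(\omega-1)\min\big(\ep^{p-1}z,\ep^{p-2}z^2\big),\qquad J(z)\le\omega z^{p-1}.
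\end{equation}
We use the entropic inequality with $e^V=f^2/\int f^2d\mu$. By \eqref{eq:mom},
$$
V\ge H-\ell+2\log f\ge H-3\ell-\frac2{\rho\delta}\,(e^\ell f)^{-\rho\delta}.
$$
Since $S(f)^2\le f^p$, a second use of \eqref{eq:mom} gives
$$
\tfrac12\Ent_\mu\big(S(f)^2\big)\ge\kappa\omega\int S(f)^2d\mu-\frac m{\rho\delta}.
$$
Combining this with \eqref{eq:SV}, \eqref{eq:sub} and \eqref{eq:slack}, we obtain
$$
\kappa(\omega-1)W(\ep)\le\omega\rho\delta^2H\int_Af^{p-1}d\mu+\frac m{\rho\delta}.
$$
Here $\omega\rho\le1$ and $\kappa(\omega-1)=(H-3\ell)\delta^2/(2p^2)\ge\delta^2H/16$. By \eqref{eq:param}, it follows that
$$
W(\ep)\le16\int_Af^{p-1}d\mu+16m .
$$
On the other hand, $z^{p-1}\le\ep^{p-1}+\ep^{-1}\min(\ep^{p-1}z,\ep^{p-2}z^2)$. Taking $\ep=32$, we get $\int_Af^{p-1}d\mu\le32m+W(32)/32$. The last two bounds give $\int_Af^{p-1}d\mu\le65m$, and \eqref{eq:W} follows.

\emph{Step 3: the $L^p$ norm of $f$.} For $1\le r\le2$ the integrand in \eqref{eq:W} is at most $\ep^{p-r}f^r$. So \eqref{eq:mom} gives $W(\ep)\le m\,e^{\rho\delta(\ell-|\log\ep|)}$. We use this bound for $|\log\ep|>\ell$, and \eqref{eq:W} otherwise:
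$$
\int f^pd\mu=\rho\delta\int_0^\infty W(\ep)\,\frac{d\ep}\ep\le C\rho\delta\ell\,m+2m\le CNm .
$$

\emph{Step 4: conclusion.} Let $\psi(s)=\int_AP_s\one_A\,d\mu$. By the spectral theorem, $s\mapsto e^{\kappa s}\psi(t_0+s)$ is convex. Jensen's inequality and \eqref{eq:hyper} give
$$
N^2e^{\kappa\tau}\psi(t)\le\frac{N^2}{\tau^2}\int_0^\tau\!\!\int_0^\tau e^{\kappa(s+s')}\psi(t_0+s+s')\,ds\,ds'=\|P_{t_0/2}f\|_2^2\le\|f\|_p^2\le C(Nm)^{2/p}.
$$
By concavity of $\tanh$, $\frac2{1+\rho_t}=1+\tanh\frac t2\le\frac2p+\frac\tau{2\omega}$. As $\ell\tau\le C_1$, this gives $m^{2/p}e^{-\kappa\tau}\le Cm^{2/(1+\rho_t)}$. Finally, since $\rho\ge\rho_t$ and $\rho_t^{-\rho_t}\le C$,
$$
N^{\frac2p-2}\le(N_t/4)^{-\frac{2\rho_t}{1+\rho_t}}\le C\big(1+\delta_t^3H\big)^{-\frac{\rho_t}{1+\rho_t}} .
$$
This proves \eqref{eq:borell}. For $m\le1/2$, \eqref{eq:borell2} follows from Lemma \ref{lem:Lambda} below and $1+\delta_tH\le\delta_t^{-2}(1+\delta_t^3H)$. For $m>1/2$ it is trivial, because $\Lambda_t(m)\ge1/4$.

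For the optimality, let $A$ be a point of mass $m$ in a two-point space, and let $Lf=\lambda(\int f\,d\mu-f)$ with $\lambda=\frac{\log((1-m)/m)}{2(1-2m)}$. Then \eqref{eq:lsiE} holds \cite{DSC}. Take $t$ small and $H=t^{-3}$. As $\lambda=H/2+O(1)$ and $\frac t2-\tanh\frac t2\le t^3/24$, we have $\psi(t)\ge me^{-\lambda t}\ge m^{2/(1+\rho_t)}/C$. On the other hand, Lemma \ref{lem:Lambda} gives $\Lambda_t(m)\le Ct\,m^{2/(1+\rho_t)}$.
\end{proof}

It remains to check the standard Gaussian estimate used above, with constants that are uniform in $t$.

\begin{lem}\label{lem:Lambda}
For $m=e^{-H}\le1/2$ and $t>0$, we have $\Lambda_t(m)\asymp m^{\frac2{1+\rho_t}}(1+\delta_tH)^{-\frac{\rho_t}{1+\rho_t}}$.
\end{lem}

\begin{proof}
Let $\alpha^2=(1+\rho_t)/2$ and $\beta^2=\delta_t/2$. Then $Z_1,Z_2$ can be written as $\alpha Z'\pm\beta Z$, with $Z'$ an independent copy of $Z$. By \eqref{eq:gauss},
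$$
\Lambda_t(m)=\E\,\bP\Big(\frac{a+\beta|Z|}\alpha\Big)\asymp\frac{\bP(a/\alpha)}{1+\beta a}\asymp m^{1/\alpha^2}\,\frac{(1+a)^{\beta^2/\alpha^2}}{1+\beta a}.
$$
Since $\beta^{\beta^2}\asymp1$, we may replace $1+a$ by $1+\beta a$ in the numerator. To conclude, note that $(1+\beta a)^2\asymp1+\delta_tH$.
\end{proof}

\section{Discrete setting}

Let $L=(L(x,y))$ be a Markov generator on a finite set, reversible with respect to $\mu$. We use the one-sided gradient
$$
|\nabla^+f|^2(x)=\sum_yL(x,y)\big(f(x)-f(y)\big)_+^2 ,
$$
for which $\cE(f,f)=\int|\nabla^+f|^2d\mu$. Section \ref{sec:semigroup} applies as it stands. The P\'olya-Szeg\H{o} principle holds as well, although there is no chain rule.

\begin{thm}\label{th:discrete}
If \eqref{eq:lsiE} holds, then so do Theorem \ref{th:main} and the first assertion of Corollary \ref{cor:transfer}, with $|\nabla^+f|$ in place of $|\nabla f|$. In particular, every $f$ with mean zero satisfies
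$$
\log\int e^fd\mu\le C\int\frac{e^{|\nabla^+f|^2/2}}{1+|\nabla^+f|}\,d\mu ,
$$
and, if $|\nabla^+f|\le1$, then $\mu(f>t)\le C\bP(t)$ for all $t>0$.
\end{thm}

\begin{proof}
Let $\nu$ be the law of $f$, and
$$
w(s)=\sum_{x,y:\ f(y)\le s<f(x)}\mu(x)L(x,y)\big(f(x)-f(y)\big).
$$
The Cauchy-Schwarz inequality on each edge gives $\cE(S(f),S(f))\le\int S'^2w\,ds$, so $(\nu,w)$ is admissible. Also, \eqref{eq:flux} holds with $h=|\nabla^+f|^2$. Nothing else was used in the proof of Theorem \ref{th:main}. If $h\le1$, then $g'\le1$, and \eqref{eq:tail} for $\gamma$ gives $\gamma(g>t)\le C\bP(t)$.
\end{proof}

The main example is the cube $\{-1,1\}^n$ with the uniform measure and $L(x,y)=1/2$ for neighbors, which satisfies \eqref{eq:lsiE} by \cite{gross}. Theorem \ref{th:discrete} is then a dimension free discrete form of \eqref{eq:IR} with the Gaussian exponent. Here $P_t$ is the noise operator, and \eqref{eq:sse} is the small-set expansion theorem \cite{odonnell}. Theorem \ref{th:borell} improves it by the factor $(1+\delta_t^3\log(1/m))^{-\rho_t/(1+\rho_t)}$. By the central limit theorem, Hamming balls in high dimension attain the resulting bound up to a factor depending only on $t$.

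\begin{remark}
The general discrete inequality of \cite{BBBR} assumes only a modified log-Sobolev inequality, which in our normalization reads $\Ent_\mu(e^f)\le\frac12\int e^f(-Lf)\,d\mu$. This is not enough for Corollary \ref{cor:second}. Indeed, by Jensen's inequality, it holds for $Lf=2(\int f\,d\mu-f)$ and any $\mu$. Take $f=T(\one_A-\mu(A))$ with $\mu(A)=\sqrt T\,e^{-T}$. As $T\to\infty$, the right side in Corollary \ref{cor:second} stays bounded and the left side does not.
\end{remark}

\end{document}
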